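\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}
\newcommand{\avg}{\mathrm{avg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp decay for the Goldstein-Taylor equation]{Sharp decay rates for the non-homogeneous Goldstein-Taylor equation}
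\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $L^2$ convergence to equilibrium of the Goldstein-Taylor equation on the torus, with a space dependent relaxation function $\sigma$. If $0<\smin\le\sigma\le\smax$, we obtain, with an explicit constant, the best rate that these two bounds allow: it is the smaller of the rates of the constant functions $\smin$ and $\smax$. This improves a theorem of Arnold, Einav, Signorello and W\"ohrer. We then remove the lower bound. For every bounded $\sigma\ge0$, solutions decay at any prescribed fraction of the spectral gap, with a multiplicative constant that depends only on this fraction and on an upper bound for the gap. We also determine the gap, truncated at $1$, up to universal factors. The truncation is necessary, since the gap can be arbitrarily large.
\end{abstract}

\maketitle

{\tiny KEYWORDS. Goldstein-Taylor model, hypocoercivity, Lyapunov functional, spectral gap, damped wave equation}

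{\tiny MSC. 82C40, 35B40, 47D06}

\section{Introduction}\label{sec:intro}

We are concerned with the speed at which solutions of the Goldstein-Taylor system
\begin{equation}\label{eq:gt}
\begin{aligned}
\partial_t f_+ + \partial_x f_+ &= \tfrac{\sigma(x)}{2}(f_--f_+),\\
\partial_t f_- - \partial_x f_- &= \tfrac{\sigma(x)}{2}(f_+-f_-),
\end{aligned}
\qquad\qquad f_\pm(\cdot,0)=f_{\pm,0},
\end{equation}
on $\T=\R/2\pi\Z$ approach equilibrium. The unknowns are the densities of particles with velocity $\pm1$. Throughout, the relaxation function $\sigma\in L^\infty(\T)$ is non-negative and not identically zero, and $\smin$, $\smax$ denote its essential infimum and supremum. Mass is conserved, and both densities converge to $f_\infty:=\frac12(f_{+,0}+f_{-,0})_{\avg}$, where $h_{\avg}$ is the mean of $h$ over $\T$.

Relaxation acts only on $f_+-f_-$, which makes \eqref{eq:gt} a basic test case for hypocoercivity. Writing $f=(f_+,f_-)$, one looks for $L^2$ estimates
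\begin{equation}\label{eq:goal}
\norm{f(t)-(f_\infty,f_\infty)}\le Ce^{-\mu t}\norm{f_0-(f_\infty,f_\infty)}
\end{equation}
in which both $\mu$ and $C$ are under control. For constant $\sigma$, Fourier analysis gives the sharp rate, and the minimal constant is studied in \cite{AAS}. For non-constant $\sigma$ the following is known.

Tran \cite{Tr} proved exponential decay without a positive lower bound on $\sigma$. Bernard and Salvarani \cite{BS} expressed the optimal rate through the spectrum of the telegrapher's equation. Dietert and Evans \cite[Proposition 3]{DE} showed that every rate below the spectral gap is admissible for $L^2$ data, with a constant $C$ that depends on $\sigma$ in an unspecified way.

Explicit values of both $\mu$ and $C$ were found by Arnold, Einav, Signorello and W\"ohrer \cite[Theorem 2.2]{AESW} when $\smin>0$. Their rate is a function of $\smin$ and $\smax$, and they show on an example that it is not optimal. The recent comparison principle of Roschkowski and Gernandt \cite[Corollary 2.5]{RG} transfers estimates between relaxation functions of comparable size, at the price of a factor in the rate.

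This leaves three questions. What is the best rate that $\smin$ and $\smax$ can guarantee? Can one approach the optimal rate of an individual $\sigma$ with a constant that is uniform in $\sigma$? How large is that rate when $\sigma$ is allowed to vanish? We answer the first two, and we answer the third up to universal factors.

Several of our tools come from the theory of the damped string. The energy of the exponentially rescaled solution, which underlies our Lyapunov functional, goes back to Rauch \cite{Ra}. The separate treatment of real and non-real eigenvalues, the former through a family of Schr\"odinger operators, is due to Cox and Zuazua \cite{CZ} and is also used in \cite{DE}. These arguments already suggest the answer to the first question; our contribution there is a functional on the torus and a constant that is uniform over all admissible $\sigma$. Measuring the damping against standing waves is familiar from observability theory \cite{Ha,PTZ}. The main new step is Lemma \ref{lem:rank}. It shows that the absence of slow \emph{real} eigenvalues controls the generator at \emph{every} frequency, outside a space whose dimension is bounded uniformly in $\sigma$.

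The results are stated in \S\ref{sec:main}, and \S\ref{sec:pre} collects three lemmas. The three parts of the main theorem are proved in \S\ref{sec:positive}, \S\ref{sec:general} and \S\ref{sec:size}. Appendix \ref{app:opt} discusses optimality, and Appendix \ref{app:proofs} contains an elementary proof postponed from \S\ref{sec:pre}.

\section{The setting of the problem and main results}\label{sec:main}

In the variables $u=f_++f_--2f_\infty$ and $v=f_+-f_-$, system \eqref{eq:gt} reads
\begin{equation}\label{eq:uv}
\partial_tu+\partial_xv=0,\qquad \partial_tv+\partial_xu=-\sigma v .
\end{equation}
Integrals without limits are over $\T$, and $\norm{h}^2=\int|h|^2$. We work in
$$\HH:=\{y=(u,v)\in L^2(\T;\CC^2)\mid u_{\avg}=0\},$$
where the generator of \eqref{eq:uv} is
$$A=T-B^*B,\qquad T(u,v):=(-v',-u'),\qquad B(u,v):=\sqrt\sigma\,v,$$
with domain $\D(A)=\HH\cap H^1(\T;\CC^2)$. The operator $T$ is skew-adjoint with compact resolvent. Hence $A$ generates a contraction semigroup $S(t)$, and $R(\lambda):=(\lambda-A)^{-1}$ is compact. Estimate \eqref{eq:goal} holds for all $L^2$ data if and only if $\norm{S(t)}\le Ce^{-\mu t}$. Since $S(t)$ is a real operator, its norm can be computed on real data.

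No rate in \eqref{eq:goal} can exceed the \emph{spectral gap}
$$\mu(\sigma):=\inf\{-\Re\lambda\mid\lambda\text{ is an eigenvalue of }A\}.$$
For a constant $s$ it equals $\mu(s)=\frac s2$ if $s\le2$, and $\mu(s)=\frac s2-\sqrt{\frac{s^2}4-1}$ if $s\ge2$.

For a bounded weight $\rho\ge0$, $\rho\not\equiv0$, we define the weighted Poincar\'e constant $\Lambda(\rho)$ by
\begin{equation}\label{eq:Lambda}
\frac1{\Lambda(\rho)}:=\sup\Big\{\min_{c\in\R}\int\rho\,(w-c)^2\ \Big|\ w\in H^1(\T;\R),\ \norm{w'}=1\Big\}.
\end{equation}
The \emph{mass} of an interval $I\subset\R$ is $\sigma(I):=\int_I\sigma$, and $m:=\int\sigma$ is the total mass.

\begin{definition}\label{def:Gamma}
A \emph{cavity} is an interval $I$ of length at most $2\pi$, divided into three consecutive intervals $I_-,I_0,I_+$ of equal positive mass, with $|I_0|\ge\frac\pi2$. We set
\begin{align*}
\kappa&:=\inf_{k\in\Z_{\ge1},\,\phi\in\R}\int\sigma\sin^2(kx+\phi)\,dx=\frac12\Big(m-\sup_{k\in\Z_{\ge1}}\Big|\int\sigma e^{2ikx}dx\Big|\Big),\\
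\kappa_c&:=\inf\Big\{\frac1{\sigma(I_0)}+\int_I\sigma\sin^2(\omega x+\phi)\,dx\ \Big|\ I\text{ a cavity},\ \omega\ge\tfrac14,\ \phi\in\R\Big\},
\end{align*}
with $\inf\emptyset=\infty$, and
$$\Gamma(\sigma):=\min\big(1,\ \kappa,\ \kappa_c,\ \Lambda(\sigma)\big).$$
\end{definition}

Each of the last three entries describes a way of decaying slowly. The number $\kappa$ is small if a standing wave has its nodes where $\sigma$ lives. The number $\kappa_c$ is small if this happens for a wave trapped between two massive walls $I_\pm$. Finally, $\Lambda(\sigma)$ is the rate of the diffusive approximation $\partial_tu=\partial_x(\sigma^{-1}\partial_xu)$.

The Riemann-Lebesgue lemma gives $\kappa>0$. Moreover $\kappa\le\frac m2$, $\kappa_c\ge\frac3m$, and $\Lambda(\sigma)\ge\frac2{\pi m}$ by Lemma \ref{lem:poincare}. Therefore
\begin{equation}\label{eq:Gamma_simple}
\Gamma(\sigma)\ge\min\Big(\kappa,\frac2{\pi m}\Big)>0 .
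\end{equation}

\begin{theorem}\label{thm:main}
Let $\sigma\in L^\infty(\T)$ with $\sigma\ge0$ and $\sigma\not\equiv0$. The following estimates hold for all $t\ge0$.
\begin{enumerate}[a)]
\item\label{item:a} If $\smin>0$ and $\sigma\not\equiv2$, then $\mu_*:=\min\big(\mu(\smin),\mu(\smax)\big)<1$ and
\begin{equation}\label{eq:main_a}
\norm{S(t)}\le\frac8{1-\mu_*^2}\,e^{-\mu_*t}.
\end{equation}
No larger rate can be guaranteed in terms of $\smin$ and $\smax$. Moreover,
$$\nu_*:=\max\big\{\nu\in(0,\tfrac{\smin}2]\ \big|\ \nu\le\Lambda(\sigma-\nu)\big\}$$
satisfies $\mu_*\le\nu_*\le\mu(\sigma)$. If $\nu_*<\frac{\smin}2$, then $\nu_*=\mu(\sigma)$ and
\begin{equation}\label{eq:main_a2}
\norm{S(t)}\le\frac{6(\smin-\nu_*)}{\smin-2\nu_*}\,e^{-\mu(\sigma)t}.
\end{equation}
\item\label{item:b} For every $0<\mu\le\mu(\sigma)$ and every $0<\epsilon<1$,
\begin{equation}\label{eq:main_b}
\norm{S(t)}\le C_\epsilon^{\,1+\mu}\,e^{-(1-\epsilon)\mu t},\qquad C_\epsilon:=(10/\epsilon)^{1600/\epsilon^2}.
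\end{equation}
\item\label{item:c} We have
\begin{equation}\label{eq:main_c}
\norm{S(t)}\le\sqrt e\;e^{-\Gamma(\sigma)t/1800},
\end{equation}
and there is a universal constant $C$ such that
\begin{equation}\label{eq:main_c2}
\frac{\Gamma(\sigma)}{450}\le\min\big(1,\mu(\sigma)\big)\le C\,\Gamma(\sigma).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Let $a=\smin<b=\smax$. If $ab<4$, the rate of \cite[Theorem 2.2]{AESW} is $\alpha^*/2$, where $\alpha^*$ can be rewritten as
$$\alpha^*=b-\frac{2(b-a)}{\sqrt{4-a^2}}.$$
This rate is strictly smaller than $\mu_*$ on the whole range $ab<4$. Indeed $\alpha^*<a$, and for $b>2$ the identity $4(b-a)^2-(b^2-4)(4-a^2)=(4-ab)^2$ gives $\alpha^*<2\mu(b)$. If $ab\ge4$, the rate of \cite{AESW} equals $\mu_*$, and their constant is smaller than the one in \eqref{eq:main_a}. The gain in that range comes from \eqref{eq:main_a2} and \eqref{eq:main_b}. In particular, \eqref{eq:main_a2} gives the exact rate for the example used in \cite{AESW} to show the lack of optimality; see \S\ref{app:sharp}.
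\end{remark}

\begin{remark}
The loss of $\epsilon$ in \eqref{eq:main_b} cannot be avoided, because the leading eigenvalue is defective when $\sigma\equiv2$. The exponential dependence of the constant on $\mu$, and the truncation at $1$ in \eqref{eq:main_c2}, are necessary as well; see \S\ref{app:large}. The numerical constants have not been optimised, and we do not know whether $C_\epsilon$ can be taken polynomial in $1/\epsilon$.
\end{remark}

Part \ref{item:c}) also gives the order of the worst rate when the average of $\sigma$ is prescribed. This remains informative when the lower bound is zero.

\begin{corollary}\label{cor:avg}
Let $0\le a\le s\le b$ with $a<b$ and $s>0$. Then
$$\inf\{\mu(\sigma)\mid a\le\sigma\le b,\ \sigma_{\avg}=s\}\qquad\text{and}\qquad\min\Big(a+\frac{(s-a)^3}{(b-a)^2},\ \frac1s\Big)$$
are bounded by universal multiples of each other.
\end{corollary}

\section{Preliminaries}\label{sec:pre}

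We begin with standard properties of $\Lambda$, whose proof is in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:poincare}
Let $\rho,\tilde\rho\ge0$ be bounded and not identically zero.
\begin{enumerate}[i)]
\item The supremum in \eqref{eq:Lambda} is attained, and every maximiser with $\int\rho w=0$ solves $-w''=\Lambda(\rho)\rho w$.
\item $1/\Lambda(\rho)$ is non-decreasing and homogeneous of degree one in $\rho$, and $\Lambda(1)=1$. Moreover $\frac1{\Lambda(\rho)}\le\frac\pi2\int\rho$ and $\big|\frac1{\Lambda(\rho)}-\frac1{\Lambda(\tilde\rho)}\big|\le\frac\pi2\int|\rho-\tilde\rho|$.
\item If $w\in H^1(\T;\R)$ and $\int\rho w=0$, then $\int\rho w^2\le\norm{w'}^2/\Lambda(\rho)$ and $\norm w\le2\norm{w'}$.
\item If $r\in H^1(\T;\R)$ and $|r'|\le\sqrt\rho\,|g|$, then $\norm{r-r_{\avg}}^2\le\norm g^2/\Lambda(\rho)$.
\end{enumerate}
\end{lemma}

The real eigenvalues of $A$ are governed by the periodic Schr\"odinger operators
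$$L_\nu:=-\partial_x^2+\nu^2-\nu\sigma .$$
The second half of the next lemma is an instance of the Birman-Schwinger principle.

\begin{lemma}\label{lem:BS}
If $\nu>0$ and $L_\nu w=0$ with $w\ne0$, then $-\nu$ is an eigenvalue of $A$. If $0<\mu\le\mu(\sigma)$, then the operator $K:=(\mu^2-\partial_x^2)^{-1/2}\sqrt\sigma$ satisfies $\norm{Kh}^2\le\norm h^2/\mu$ on a closed subspace of $L^2(\T)$ of codimension at most one.
\end{lemma}

\begin{proof}
An eigenvector for $-\nu$ is $(-w',-\nu w)$. The second eigenvalue of $L_\nu$ is continuous in $\nu$ and equals $1$ at $\nu=0$. It cannot vanish for $0<\nu<\mu$, so it is non-negative at $\nu=\mu$. Thus
$$\mu\norm{\sqrt\sigma w}^2\le\norm{(\mu^2-\partial_x^2)^{1/2}w}^2$$
for $w$ orthogonal to the ground state of $L_\mu$. This says that the second singular value of the compact operator $K^*$ is at most $\mu^{-1/2}$, and $K$ has the same singular values.
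\end{proof}

The last lemma uses the symmetry under reversal of the velocities.

\begin{lemma}\label{lem:reversal}
If $(u(t),v(t))=S(t)y_0$, then $\norm{u(t)}^2-\norm{v(t)}^2\le\norm{S(2t)}\,\norm{y_0}^2$.
\end{lemma}

\begin{proof}
With $J(u,v):=(u,-v)$ we have $A^*=JAJ$, and so $S(t)^*J=JS(t)$. The left-hand side is therefore $\inner{JS(t)y_0,S(t)y_0}=\inner{JS(2t)y_0,y_0}$.
\end{proof}

\section{Uniformly positive relaxation function}\label{sec:positive}

In this section $\smin>0$ and all functions are real. For $0<\nu\le\smin/2$ we write
$$\rho:=\sigma-\nu\ge\nu,\qquad d:=\sigma-2\nu\ge0,\qquad\theta(\nu):=\frac{\nu}{\Lambda(\sigma-\nu)}=\frac1{\Lambda(\nu\rho)} .$$
If $\nu'<\nu$, then $\nu(\sigma-\nu)-\nu'(\sigma-\nu')\ge(\nu-\nu')^2$. By Lemma \ref{lem:poincare}, $\theta$ is therefore continuous and strictly increasing, and $\theta(\nu)\le\nu(\smax-\nu)$. In particular $\nu_*$ is well defined.

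\subsection{The Lyapunov functional}
Given $y=(u,v)\in\HH$, let $w\in H^1(\T)$ be determined by
$$w'=-u,\qquad\int\rho w=0,$$
and put $q:=v+\nu w$. We define
\begin{equation}\label{eq:E}
\E_\nu(y):=\norm q^2+\norm{w'}^2-\nu\int\rho w^2=\norm y^2+2\nu\int wv-\nu\int d\,w^2 .
\end{equation}
For $\sigma\equiv2\nu$ this is the entropy of \cite{AESW}. In general it differs from that entropy by the last term and by the normalisation of the anti-derivative.

\begin{prop}\label{prop:lyap}
Let $0<\nu\le\smin/2$. Then $\E_\nu(S(t)y_0)\le e^{-2\nu t}\E_\nu(y_0)$. If $\theta=\theta(\nu)\le1$, then also
\begin{equation}\label{eq:equiv}
\E_\nu(y)\ge\norm q^2,\qquad(1-\sqrt\theta)\norm y^2\le\E_\nu(y)\le(1+\sqrt\theta)\norm y^2 .
\end{equation}
Consequently, if $\theta<1$,
\begin{equation}\label{eq:subcritical}
\norm{S(t)}\le\Big(\frac{1+\sqrt\theta}{1-\sqrt\theta}\Big)^{1/2}e^{-\nu t}.
\end{equation}
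\end{prop}

\begin{proof}
By density we may take $y_0\in\D(A)$. From $\partial_x\partial_tw=\partial_xv$ and $\int\rho\,\partial_tw=0$ we get $\partial_tw=v-\xi$, where $\xi=\xi(t)$ is given by
\begin{equation}\label{eq:xi}
\xi\int\rho=\int\rho v=\int\rho q=\int d\,q+\nu\int q .
\end{equation}
Since $L_\nu w=-w''-\nu\rho w$, system \eqref{eq:uv} becomes
$$\partial_tw=q-\nu w-\xi,\qquad\partial_tq=-L_\nu w-\rho q-\nu\xi .$$
Now $\E_\nu=\norm q^2+\inner{L_\nu w,w}$ and $\int L_\nu w=0$. Therefore
\begin{align*}
\frac12\frac{d}{dt}\E_\nu&=-\int\rho q^2-\nu\xi\int q-\nu\inner{L_\nu w,w}=-\nu\E_\nu-\int d\,q^2-\nu\xi\int q\\
&=-\nu\E_\nu-\int d\Big(q-\frac\xi2\Big)^2-\xi^2\int\Big(\rho-\frac d4\Big)\le-\nu\E_\nu,
\end{align*}
where the second line uses \eqref{eq:xi}. This proves the decay.

By Lemma \ref{lem:poincare}, $\nu\int\rho w^2\le\theta\norm u^2$, which gives the first inequality in \eqref{eq:equiv}. The other two follow from $\rho=\nu+d$ and
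$$2\nu\norm w\norm v+\nu\int d\,w^2\le\sqrt\theta\norm v^2+\frac1{\sqrt\theta}\Big(\nu^2\norm w^2+\nu\int d\,w^2\Big)\le\sqrt\theta\norm y^2 .\qedhere$$
\end{proof}

\subsection{Reaching the threshold}
The functional degenerates at $\theta=1$, which is where a real eigenvalue limits the rate. Lemma \ref{lem:reversal} supplies the missing control.

\begin{prop}\label{prop:threshold}
Let $0<\nu\le\smin/2$ and $\theta(\nu)\le1$. Suppose that, for some $\beta\in(0,1)$, we have $\nu\norm w\le\beta\norm{w'}$ whenever $\int\rho w=0$. Then
$$\norm{S(t)}\le\frac6{1-\beta^2}\,e^{-\nu t}.$$
\end{prop}

\begin{proof}
Fix $0<\nu'<\nu$. Since $\theta(\nu')<1$, the number $M:=\sup_{t\ge0}e^{\nu't}\norm{S(t)}$ is finite by \eqref{eq:subcritical}. Let $\norm{y_0}=1$ and $y=(u,v)=S(t)y_0$. Proposition \ref{prop:lyap}, applied with $\nu$, gives
$$\norm v-\beta\norm u\le\norm q\le\sqrt2\,e^{-\nu t}.$$
Multiplying by $\norm v+\beta\norm u\le\sqrt2\,Me^{-\nu't}$, we find $\norm v^2-\beta^2\norm u^2\le2Me^{-2\nu't}$. Lemma \ref{lem:reversal} gives $\norm u^2-\norm v^2\le Me^{-2\nu't}$. Hence
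$$(1-\beta^2)\norm y^2=2\big(\norm v^2-\beta^2\norm u^2\big)+(1+\beta^2)\big(\norm u^2-\norm v^2\big)\le6Me^{-2\nu't}.$$
Taking the supremum over $y_0$ and $t$ yields $(1-\beta^2)M^2\le6M$. It remains to let $\nu'\uparrow\nu$.
\end{proof}

\begin{proof}[Proof of part \ref{item:a}) of Theorem \ref{thm:main}]
For $0<\nu\le1$ and constant $s$, the inequality $\nu\le\mu(s)$ is equivalent to $2\nu\le s\le\nu+1/\nu$. Take $\nu=\mu_*$, which is less than $1$ because $\sigma\not\equiv2$. Then $\nu\le\rho\le1/\nu$, so $\theta(\nu)\le1$ and $\mu_*\le\nu_*$. Averaging $(\rho-\nu)(1/\nu-\rho)\ge0$ gives Kantorovich's inequality
$$(\rho^2)_{\avg}\le(\nu+\nu^{-1})\rho_{\avg}-1\le\tfrac14(\nu+\nu^{-1})^2\rho_{\avg}^2 .$$
If $\int\rho w=0$, then $\rho_{\avg}w_{\avg}=-\big((\rho-\rho_{\avg})(w-w_{\avg})\big)_{\avg}$. By the Cauchy-Schwarz and Poincar\'e inequalities,
$$\norm w^2=\norm{w-w_{\avg}}^2+2\pi w_{\avg}^2\le\frac{(\rho^2)_{\avg}}{\rho_{\avg}^2}\norm{w-w_{\avg}}^2\le\tfrac14(\nu+\nu^{-1})^2\norm{w'}^2 .$$
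Proposition \ref{prop:threshold} thus applies with $\beta=(1+\nu^2)/2$. Since $1-\beta^2\ge\frac34(1-\nu^2)$, we obtain \eqref{eq:main_a}. The rate cannot be increased, because one of the constant functions $\smin$, $\smax$ has gap $\mu_*$; see also \S\ref{app:sharp}.

Estimate \eqref{eq:subcritical} holds for every $\nu<\nu_*$, so $\mu(\sigma)\ge\nu_*$. Suppose now that $\nu=\nu_*<\smin/2$. Then $\theta(\nu)=1$, and Lemma \ref{lem:poincare} provides a non-zero solution of $L_\nu w=0$. By Lemma \ref{lem:BS}, $\mu(\sigma)=\nu_*$. Finally, for $\int\rho w=0$,
$$\nu^2\norm w^2\le\frac{\nu^2}{\smin-\nu}\int\rho w^2\le\frac\nu{\smin-\nu}\norm{w'}^2 ,$$
and Proposition \ref{prop:threshold} with $\beta^2=\nu/(\smin-\nu)$ gives \eqref{eq:main_a2}.
\end{proof}

\section{General relaxation function}\label{sec:general}

From now on $\sigma$ may vanish. We fix $0<\mu\le\mu(\sigma)$. The plan is to add a damping of finite rank to $A$, so that its resolvent becomes bounded near a given frequency, and then to remove this damping by means of a determinant. Perturbation determinants are a classical tool \cite{GK}. What matters here is that the rank and the norm of the perturbation do not depend on $\sigma$.

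\subsection{Reduction to finite dimension}

\begin{lemma}\label{lem:rank}
For all integers $n$ and $N\ge1$ there is an orthogonal projection $\Pi$ in $\HH$, of rank at most $4N$, such that
\begin{equation}\label{eq:rank}
\norm{(1-\Pi)y}\le\Big(1+\frac\mu N\Big)\frac{\norm{By}}{\sqrt\mu}+\frac1N\norm{(A-in)y},\qquad y\in\D(A).
\end{equation}
\end{lemma}

\begin{proof}
With $e_k=e^{ikx}/\sqrt{2\pi}$ we have $T(e_k,\pm e_k)=\mp ik\,(e_k,\pm e_k)$. Let $P$ be the spectral projection of $T$ for the eigenvalues $ik$ with $|k-n|<N$. Its rank is at most $4N-2$. The operator $Q:=(T-in)^{-1}(1-P)$ has norm at most $1/N$, and
\begin{equation}\label{eq:split}
(1-P)y=QB^*By+Q(A-in)y .
\end{equation}
Let $h\in L^2(\T)$ and write $\sqrt\sigma h=\sum_kz_ke_k$. Then $B^*h=\frac12\sum_kz_k\big((e_k,e_k)-(e_k,-e_k)\big)$, so that
\begin{align*}
\norm{QB^*h}^2&=\frac12\sum_\pm\sum_{|k\pm n|\ge N}\frac{|z_k|^2}{(k\pm n)^2}\le\Big(1+\frac{\mu^2}{N^2}\Big)\frac12\sum_\pm\sum_{k\in\Z}\frac{|z_k|^2}{\mu^2+(k\pm n)^2}\\
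&=\Big(1+\frac{\mu^2}{N^2}\Big)\frac12\sum_\pm\norm{K(e^{\pm inx}h)}^2 ,
\end{align*}
with $K$ as in Lemma \ref{lem:BS}. By that lemma,
$$\norm{QB^*h}\le\Big(1+\frac\mu N\Big)\frac{\norm h}{\sqrt\mu}$$
on a closed subspace $V$ of codimension at most two. Let $\Pi$ project onto $\operatorname{Ran}P+QB^*V^\perp$. Then $\norm{(1-\Pi)QB^*}\le(1+\mu/N)/\sqrt\mu$, and applying $1-\Pi$ to \eqref{eq:split} gives \eqref{eq:rank}.
\end{proof}

\subsection{A uniform resolvent estimate}

\begin{prop}\label{prop:resolvent}
If $0<\epsilon<1$ and $\Re\lambda\ge-(1-\epsilon)\mu$, then
$$\norm{R(\lambda)}\le\mu^{-1}(10/\epsilon)^{1570(1+\mu)/\epsilon^2}.$$
\end{prop}

\begin{proof}
Since $S(t)$ is contractive, $\norm{R(\lambda)}\le1/\mu$ for $\Re\lambda\ge\mu$. So let $\Re\lambda\le\mu$, and put $\omega=\Im\lambda$. Choose an integer $n$ with $|n-\omega|\le\frac12$, let $N=\lceil48(1+\mu)/\epsilon\rceil$, and take $\Pi$ from Lemma \ref{lem:rank}. Its rank $r$ is at most $196(1+\mu)/\epsilon$. Consider the disc
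$$\Omega:=\{\zeta\in\CC\mid|\zeta-\mu-i\omega|<(2-\tfrac\epsilon2)\mu\}.$$
For $\zeta\in\Omega$ we have $\Re\zeta>-(1-\frac\epsilon2)\mu$ and $|\zeta-in|\le\frac12+3\mu$. In particular, $\Omega$ contains no eigenvalue of $A$.

\emph{Step 1.} We claim that $R_1(\zeta):=(\zeta-A+\mu\Pi)^{-1}$ exists on $\Omega$, with
\begin{equation}\label{eq:R1}
\norm{R_1(\zeta)}\le\frac4{\epsilon\mu}.
\end{equation}
As $A-\mu\Pi$ has compact resolvent, it suffices to exclude a unit vector $y\in\D(A)$ for which $F:=(\zeta-A+\mu\Pi)y$ has norm at most $\epsilon\mu/4$. For such a vector, the identity $\Re\inner{F,y}=\Re\zeta+\norm{By}^2+\mu\norm{\Pi y}^2$ gives
$$\mu^{-1}\norm{By}^2+\norm{\Pi y}^2\le1-\tfrac\epsilon4 .$$
Also $(A-in)y=(\zeta-in)y+\mu\Pi y-F$ has norm at most $\frac12+5\mu$. Hence \eqref{eq:rank} yields
$$\norm{(1-\Pi)y}\le\mu^{-1/2}\norm{By}+\delta,\qquad\delta:=\frac{\frac12+6\mu}N<\frac\epsilon8 .$$
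By the triangle inequality in $\R^2$, $1=\norm y\le\sqrt{1-\epsilon/4}+\delta<1$. This contradiction proves \eqref{eq:R1}.

\emph{Step 2.} On $\operatorname{Ran}\Pi$ define the holomorphic matrix $D(\zeta):=1-\mu\Pi R_1(\zeta)\Pi$. The resolvent identities $R=R_1+\mu R_1\Pi R=R_1+\mu R\Pi R_1$ show that $D$ is invertible throughout $\Omega$, and that
\begin{equation}\label{eq:D}
D^{-1}=1+\mu\Pi R\Pi,\qquad R=R_1+\mu R_1\Pi D^{-1}\Pi R_1 .
\end{equation}
By \eqref{eq:R1}, $\norm D\le\ell:=5/\epsilon$. Therefore $U:=\log(\ell^r/|\det D|)$ is a non-negative harmonic function on $\Omega$, and
$$\norm{D^{-1}}\le\frac{\ell^{r-1}}{|\det D|}=\frac{e^U}\ell .$$
At the centre of $\Omega$ we have $\norm R\le1/\mu$, hence $\norm{D^{-1}}\le2$ and $U\le r\log(2\ell)$. The point $\lambda$ is at distance at most $(2-\epsilon)\mu$ from the centre, so Harnack's inequality gives
$$U(\lambda)\le\frac8\epsilon\,r\log\frac{10}\epsilon\le\frac{1568(1+\mu)}{\epsilon^2}\log\frac{10}\epsilon .$$
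Finally, \eqref{eq:R1} and \eqref{eq:D} imply $\norm{R(\lambda)}\le\frac8{\epsilon\mu}e^{U(\lambda)}$.
\end{proof}

\begin{proof}[Proof of part \ref{item:b}) of Theorem \ref{thm:main}]
We use the standard quantitative form of the Gearhart-Pr\"uss argument, cf.\ \cite{HS}. Let $\nu=(1-\epsilon)\mu$, and let $X\ge1/\mu$ be the bound of Proposition \ref{prop:resolvent}. Put $y(t)=S(t)y_0$ and $\chi(t)=\min(\mu t,1)$. The Laplace transform of $\chi y$ is $R(\lambda)$ times that of $\chi'y$, and $R$ is holomorphic and bounded by $X$ for $\Re\lambda>-\nu$. The Paley-Wiener theorem therefore gives
$$\int_0^\infty e^{2\nu s}\norm{\chi y}^2ds\le X^2\int_0^\infty e^{2\nu s}\norm{\chi'y}^2ds\le e^2\mu X^2\norm{y_0}^2 .$$
Let $t\ge2/\mu$. As $\norm{y(s)}$ is non-increasing, the interval $[t-1/\mu,t]$ contributes at least $\mu^{-1}e^{2\nu t-2}\norm{y(t)}^2$ to the left-hand side. Thus $\norm{S(t)}\le e^2\mu Xe^{-\nu t}$. For $t\le2/\mu$ the same bound follows from $\norm{S(t)}\le1$. Since $e^2\mu X\le C_\epsilon^{1+\mu}$, this proves \eqref{eq:main_b}.
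\end{proof}

\section{The size of the spectral gap}\label{sec:size}

We abbreviate $\Gamma=\Gamma(\sigma)$ and $\Lambda=\Lambda(\sigma)$. We shall use twice that, if $p$ has mean $\bar p$ on $I=[x_0,x_1]$, then for $x\in I$
\begin{equation}\label{eq:bridge}
\Big|\int_{x_0}^x(p-\bar p)\Big|=\Big|\frac{x_1-x}{|I|}\int_{x_0}^xp-\frac{x-x_0}{|I|}\int_x^{x_1}p\Big|\le\int_I|p| .
\end{equation}

\subsection{The lower bound}
The key estimate concerns a real system of ODEs. In polar (Pr\"ufer) coordinates, the damping changes the amplitude of a wave to first order, but its phase only to second order.

\begin{prop}\label{prop:ode}
Let $\omega\in\R$, and let $(u,v)\in\D(A)$ and $g\in L^2(\T)$ be real valued with
\begin{equation}\label{eq:ode}
v'=\omega u,\qquad u'+\omega v=\sqrt\sigma\,g .
\end{equation}
Then $\norm g^2+\norm{\sqrt\sigma v}^2\ge\frac\Gamma{450}\big(\norm u^2+\norm v^2\big)$.
\end{prop}

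\begin{proof}
Changing the signs of $\omega$ and $v$ if necessary, we assume $\omega\ge0$. We normalise $\norm u^2+\norm v^2=2\pi$. Since $\frac{2\pi}{450}<\frac1{70}$, it suffices to derive a contradiction from
$$\norm g^2+\norm{\sqrt\sigma v}^2\le E:=\Gamma/70 .$$

\emph{Low frequencies: $\omega\le\frac14$.} Let $w'=u$ with $\int\sigma w=0$. Then $v=\omega w+c$ for a constant $c$, and $mc^2\le\int\sigma v^2\le E$. Moreover $\norm u^2=\omega\int vw-\int\sqrt\sigma gw$. Lemma \ref{lem:poincare} iii) turns these two facts into
$$\norm v\le\tfrac12\norm u+\sqrt{2\pi E/m},\qquad\norm u\le\tfrac12\norm v+\sqrt{E/\Lambda}.$$
As $\Lambda\ge\Gamma$ and $m\ge2\kappa\ge2\Gamma$, we get $2\pi\le4E(1/\Lambda+2\pi/m)\le4(1+\pi)/70$, which is false.

\emph{High frequencies: $\omega>\frac14$.} The function $Z:=u+iv$ solves $Z'=i\omega Z+\sqrt\sigma g$, so $r:=|Z|$ satisfies $|r'|\le\sqrt\sigma|g|$. Put $M:=1/(27E)$. Call an interval $I$ \emph{good} if $|I|\le2\pi$, $\sigma(I)\le3M$, and $r\ge\frac56$ at some point of $I$.

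On a good interval $\int_I|r'|\le\sqrt{3ME}=\frac13$, so $r\ge\frac12$ there. Writing $Z=re^{i\psi}$, we have $\psi'=\omega-\sqrt\sigma gv/r^2$ and $\sin\psi=v/r$. Hence
\begin{equation}\label{eq:phase}
\int_I|\psi'-\omega|\le2E,\qquad\int_I\sigma\sin^2\psi\le4E .
\end{equation}
Consequently, any function $\psi_0$ with $|\psi-\psi_0|\le2E$ on $I$ satisfies
\begin{equation}\label{eq:affine}
\int_I\sigma\sin^2\psi_0\le\big(2\sqrt E+2E\sqrt{3M}\big)^2\le8E .
\end{equation}

Suppose first that $m\le3M$. Then $[0,2\pi]$ is good, since $\max r\ge1$. By periodicity, $\psi(2\pi)-\psi(0)=2\pi k$ with $k\in\Z$. By \eqref{eq:phase}, $|k-\omega|\le E/\pi<\frac14$, so $k\ge1$. Applying \eqref{eq:bridge} to $p=\psi'-\omega$ shows that $\psi_0=\psi(0)+kx$ is admissible in \eqref{eq:affine}. Thus $\kappa\le8E<\Gamma$, a contradiction.

Suppose next that $m>3M$. We claim that some interval of length $\frac\pi2$ has mass at most $M$. Otherwise, test \eqref{eq:Lambda} with the function that equals $1$ on $[0,\frac\pi2]$, equals $-1$ on $[\pi,\frac{3\pi}2]$, and is affine in between. This gives $\Lambda\le\frac8{\pi M}=\frac{216}\pi E<\Gamma$, which is impossible.

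Enlarge this interval to an interval $I_0$ of mass $M$, and attach intervals $I_\pm$ of mass $M$ on both sides. Their union $I$ has mass $3M<m$, so $|I|<2\pi$ and $I$ is a cavity. By Lemma \ref{lem:poincare} iv), $\norm{r-r_{\avg}}^2\le E/\Lambda\le\frac1{70}$. Since $\norm r^2=2\pi$, this forces $r_{\avg}\ge0.99$. Since $|I_0|\ge\frac\pi2$, it also forces $|r-r_{\avg}|\le0.1$ at some point of $I_0$. So $I$ is good, and by \eqref{eq:phase} we may take $\psi_0=\omega x+\phi$ in \eqref{eq:affine}, for a suitable $\phi$. Therefore $\kappa_c\le1/M+8E=35E<\Gamma$, again a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main_c} and of the lower bound in \eqref{eq:main_c2}]
Put $\gamma:=\Gamma/450$. Suppose that $(i\omega-A)y=B^*h$ with $\omega\in\R$ and $y=(u,v)$, and let $g:=h-By$. Taking the scalar product with $y$ gives $\Re\inner{g,By}=0$, so $\norm h^2=\norm g^2+\norm{By}^2$. The real and imaginary parts of the triple $(u,iv,g)$ solve \eqref{eq:ode}. Hence $\norm h^2\ge\gamma\norm y^2$ by Proposition \ref{prop:ode}. It follows that $A$ has no imaginary eigenvalue, and that
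\begin{equation}\label{eq:RB}
\norm{R(i\omega)B^*}^2\le1/\gamma,\qquad\omega\in\R .
\end{equation}
Let $-\nu+i\omega$ be an eigenvalue of $A$, and let $z$ be a unit eigenvector of $A^*$ for $-\nu-i\omega$. Then $\norm{Bz}^2=\nu$ and $R(i\omega)^*z=z/\nu$, so \eqref{eq:RB} gives $\nu\ge\gamma$. Thus $\mu(\sigma)\ge\gamma$, which is the lower bound in \eqref{eq:main_c2}. By part \ref{item:b}), $S(t)$ decays exponentially.

The energy identity for the adjoint semigroup now gives $2\int_0^\infty\norm{BS(s)^*y_0}^2ds=\norm{y_0}^2$. By polarisation, $2\int_0^\infty S(s)B^*BS(s)^*y_0\,ds=y_0$. Define $h(s):=2BS(-s)^*y_0$ for $s<0$, and $h(s):=0$ for $s\ge0$. Then $\int_\R\norm{h(s)}^2ds=2\norm{y_0}^2$, and the convolution $\int_{-\infty}^tS(t-s)B^*h(s)\,ds$ equals $S(t)y_0$ for $t\ge0$. Plancherel's theorem and \eqref{eq:RB} yield
$$W(y_0):=\int_0^\infty\norm{S(t)y_0}^2dt\le\tau\norm{y_0}^2,\qquad\tau:=2/\gamma .$$
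We conclude as in Datko's theorem \cite{Da}. Along $y(t)=S(t)y_0$ we have $\frac d{dt}W=-\norm y^2\le-W/\tau$. Hence, for $t\ge\tau$,
$$\tau\norm{y(t)}^2\le W(y(t-\tau))\le\tau e^{1-t/\tau}\norm{y_0}^2 .$$
So $\norm{S(t)}^2\le e^{1-t/\tau}$, which is trivially true for $t\le\tau$ as well. This is \eqref{eq:main_c}.
\end{proof}

\subsection{The upper bound}
An approximate eigenfunction of a non-normal operator need not indicate a nearby eigenvalue. Here it does, because Proposition \ref{prop:resolvent} is uniform in $\sigma$.

\begin{proof}[Proof of the upper bound in \eqref{eq:main_c2}]
Apply Proposition \ref{prop:resolvent} with $\epsilon=\frac12$ and $\mu=\min(1,\mu(\sigma))$. It gives a universal $C_0\ge4$ such that
$$\norm{R(i\omega)}\le X:=\frac{C_0}{\min(1,\mu(\sigma))},\qquad\omega\in\R .$$
We shall prove that $X\Gamma\ge\frac1{16}$. Extend $A$ by zero to the second summand of $L^2(\T;\CC^2)=\HH\oplus\CC(1,0)$. As $X\ge4$, the resolvent bound persists on this larger space when $\omega\ge\frac14$. Moreover $\norm{BR(i\omega)^*y}^2=\Re\inner{y,R(i\omega)^*y}$, so $\norm{R(i\omega)B^*}^2\le X$.

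Let $u,v\in H^1(\T)$ and $g\in L^2(\T)$ be real, and suppose that $Z=u+iv$ satisfies $Z'=i\omega Z+\sqrt\sigma g+F$. Then
$$(i\omega-A)(u,-iv)=B^*(g-i\sqrt\sigma v)+(-i\Im F,\Re F).$$
If $\omega\ge\frac14$, or if $\omega=0$, $F=0$ and $u_{\avg}=0$, it follows that
\begin{equation}\label{eq:test}
\norm Z\le\sqrt{X\big(\norm g^2+\norm{\sqrt\sigma v}^2\big)}+X\norm F .
\end{equation}

The choice $Z=e^{i(kx+\phi)}$, $\omega=k$, $g=F=0$ gives $X\kappa\ge2\pi$. Next, let $w$ be a maximiser as in Lemma \ref{lem:poincare} i), with $\rho=\sigma$. The choice $Z=w'$, $\omega=0$, $g=-\Lambda\sqrt\sigma w$, $F=0$ gives $X\Lambda\ge1$.

It remains to treat $\kappa_c$. Let $I=[x_0,x_1]$ be a cavity whose three parts have mass $M$. Let $\psi=\omega x+\phi$ with $\omega\ge\frac14$, and put
$$j:=\int_I\sigma\sin^2\psi,\qquad\eta:=\frac1M+j .$$
We must show that $X\eta\ge\frac1{16}$, so we may assume $\eta\le\frac15$. Let $e$ equal $1/M$ on $I_-$, $0$ on $I_0$, and $-1/M$ on $I_+$. On $I$ set $g:=\sqrt\sigma\,e\cos\psi$. Then
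$$\sqrt\sigma g\exp(-i\psi)=\sigma e+p,\qquad|p|=\sigma|e\sin\psi|,\qquad\int_I|p|\le\delta:=\sqrt{2j/M}\le\eta .$$
With $\bar p$ the mean of $p$ on $I$, define
$$G(x):=\int_{x_0}^x(\sigma e+p-\bar p),\qquad Z:=G\exp(i\psi),\qquad F:=-\bar p\exp(i\psi).$$
Extend $Z$, $g$ and $F$ by zero to $\T$. Since $G(x_0)=G(x_1)=0$, we have $Z\in H^1(\T)$ and $Z'=i\omega Z+\sqrt\sigma g+F$.

By \eqref{eq:bridge}, $G$ is within $\delta$ of $\int_{x_0}^x\sigma e$, which takes values in $[0,1]$ and equals $1$ on $I_0$. Hence $\norm Z\ge\frac45\sqrt{\pi/2}\ge1$, and $|v|\le|\sin\psi|+\delta$ on $I$. Furthermore
$$\norm{\sqrt\sigma v}^2\le2j+6M\delta^2=14j,\qquad\norm g^2\le\frac2M,\qquad\norm F\le\frac\delta{\sqrt{|I|}}\le\eta .$$
Now \eqref{eq:test} gives $1\le\sqrt{14X\eta}+X\eta$, which implies $X\eta\ge\frac1{16}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:avg}]
Put $l:=(s-a)/(b-a)$. For any admissible $\sigma$, the bathtub principle gives, as in \cite{PTZ},
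$$\int\sigma\sin^2(kx+\phi)\ge\pi a+(b-a)(\pi l-\sin\pi l).$$
The right-hand side is comparable to $a+(b-a)l^3$. The lower bound thus follows from \eqref{eq:Gamma_simple} and \eqref{eq:main_c2}.

For the upper bound, let $\sigma=b$ where $|\sin x|\le\sin\frac{\pi l}2$, and $\sigma=a$ elsewhere. This gives equality above for $k=1$, $\phi=0$. Also $\int\sigma\cos x=0$ and $\int\sigma\cos^2x\ge\pi s$, so $\Lambda(\sigma)\le1/s$. By \eqref{eq:main_c2}, $\min(1,\mu(\sigma))$ has the required upper bound. The infimum is at most $\min(1,\mu(\sigma))$, because the constant $s$ is admissible and $\mu(s)\le1$.
\end{proof}

\appendix

\section{Optimality}\label{app:opt}

\subsection{The rate and the constant in part \ref{item:a})}\label{app:sharp}
The rate $\mu_*$ remains optimal if both bounds on $\sigma$ are required to be attained. Let $s\in\{\smin,\smax\}$ have gap $\mu_*$. Let $\sigma_n$ equal $s$ outside an interval of length $1/n$, on which it takes the other value. By Duhamel's formula, the semigroups converge strongly to the one for $s$. If $\mu(\sigma_n)\ge\mu$ for all $n$, then \eqref{eq:main_b} passes to the limit for every $\epsilon$, and so $\mu\le\mu_*$.

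Now let $\sigma\equiv s>2$ and $\mu=\mu(s)$. On the invariant plane spanned by $(\sin x,0)$ and $(0,\cos x)$, the operator $e^{\mu t}S(t)$ converges to the projection
$$z\mapsto\frac{\inner{z,Jy}}{\inner{y,Jy}}\,y,\qquad y=(\sin x,-\mu\cos x),$$
whose norm is $(1+\mu^2)/(1-\mu^2)$. Hence the constant in \eqref{eq:main_a} is within a factor $8$ of the best one whenever $\smax>2$ and $\mu_*=\mu(\smax)$.

Finally, consider the example of \cite[Appendix A]{AESW}, where $\sigma=1$ on $(0,\pi)$ and $\sigma=4$ on $(\pi,2\pi)$. For $\nu=\frac12$ and $w=\cos x$ we have $\int\rho w=0$ and $\nu\int\rho w^2=\norm{w'}^2$. Since $w$ does not solve the equation of Lemma \ref{lem:poincare} i), we get $\theta(\frac12)>1$. Thus $\nu_*<\smin/2$, and \eqref{eq:main_a2} holds with the exact rate. According to the numerical computation in \cite{AESW}, $2\mu(\sigma)\approx0.868$. Their main theorem gives $0.536$, and their refined method gives $0.723$.

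\subsection{Arbitrarily large gaps}\label{app:large}
Castro and Cox \cite{CC} showed that dampings close to a suitable multiple of $1/x$ produce arbitrarily fast decay for a string with fixed ends. We adapt their profile to the torus.

\begin{prop}\label{prop:large}
For every $\gamma>0$ there is $\sigma\in L^\infty(\T)$ with $\smin>0$ and $\mu(\sigma)\ge\gamma$.
\end{prop}

This contradicts Theorem 2 of \cite{DE}, which states that the gap is maximised by $\sigma\equiv2$, where it equals $1$. None of our proofs relies on \cite{DE}.

\begin{proof}
Two points $x_0,x_1$ divide $\T$ into arcs of lengths $\ell_1,\ell_2$. Choose them so that $k:=1/\ell_1+1/\ell_2\ge4\gamma+1$. On the $j$-th arc let $s\in[0,\ell_j]$ be the arc length from $x_0$. For $0<\delta\le1$ put
$$\varphi:=\delta+s/\ell_j,\qquad\sigma:=2\varphi_s/\varphi,\qquad h:=1+\delta .$$
Each arc has mass $2\log(h/\delta)$, which tends to infinity as $\delta\to0$.

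Suppose that $\lambda$ is an eigenvalue of $A$ with $\nu:=-\Re\lambda\le\gamma$. By \eqref{eq:main_c2}, $\nu>0$. The second component $v$ of an eigenvector is non-zero and solves $v''=\lambda(\lambda+\sigma)v$. On each arc, $W:=\varphi e^{\lambda s}$ solves the same equation. We show that this is impossible for small $\delta$.

\emph{Real $\lambda$.} Here $L_\nu v=0$. For small $\delta$ we have $\sigma_{\avg}>\gamma$, so the first eigenvalue of $L_\nu$ is negative. If $w\in H^1(\T;\R)$ is non-zero and $w(x_0)=0$, integration by parts on each arc shows that the quadratic form of $L_\nu$ at $w$ equals
$$\sum_{j=1}^2\int_0^{\ell_j}W^2\big((w/W)_s\big)^2ds+\Big(\frac kh-2\nu\Big)w(x_1)^2>0 .$$
So the second eigenvalue is positive, and $L_\nu$ has no kernel.

\emph{Non-real $\lambda$.} Let $\norm v=1$. From $\norm{v'}^2+\lambda^2+\lambda\int\sigma|v|^2=0$ we get $\int\sigma|v|^2=2\nu$ and $\norm{v'}=|\lambda|$. Below, $o(1)$ refers to $\delta\to0$ and is uniform in $\lambda$. The Wronskian $Q_j:=Wv_s-W_sv$ is constant on the $j$-th arc, and
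\begin{equation}\label{eq:wronskian}
Q_je^{-\lambda s}=\varphi v_s-(\varphi_s+\lambda\varphi)v .
\end{equation}
Integrate the squared modulus of this identity against $\sigma$. Since $|e^{-\lambda s}|\ge1$ and $\sigma\varphi^2\le4/\ell_j$, we obtain $|Q_j|^2\log(h/\delta)\le C(1+|\lambda|)^2$, with $C$ independent of $\delta$ and $\lambda$. Thus $Q_j=o(1)(1+|\lambda|)$.

At $x_1$ the two values of $v_s$ are opposite. Adding the two identities \eqref{eq:wronskian} there gives
$$Q_1e^{-\lambda\ell_1}+Q_2e^{-\lambda\ell_2}=-(k+2h\lambda)v(x_1).$$
As $\Re(k+2h\lambda)\ge1$, the modulus of $k+2h\lambda$ is comparable to $1+|\lambda|$. Hence $v(x_1)=o(1)$.

Fix $\eta\in(0,1)$. For $s\ge\eta\ell_j$ we have $\int_s^{\ell_j}W^{-2}=O\big((1+|\lambda|)^{-1}\big)$, by an integration by parts when $|\lambda|\ge1$. Since $(v/W)_s=Q_j/W^2$, it follows that $v=o(1)$ uniformly on these parts of the arcs. On the rest of $\T$ we have $\sigma\ge1/(\pi(\delta+\eta))$, so the integral of $|v|^2$ there is at most $2\pi\gamma(\delta+\eta)$. Taking first $\eta$ and then $\delta$ small contradicts $\norm v=1$.
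\end{proof}

Since $\Gamma\le1$, the proposition shows that the truncation in \eqref{eq:main_c2} is needed. Moreover, for any $\sigma$, the solution with $u_0=\operatorname{sign}(\sin x)$ and $v_0=0$ is unchanged at time $t$ at all points farther than $t$ from $\{0,\pi\}$. Hence $\norm{S(\pi/4)}\ge1/\sqrt2$, and the constant in \eqref{eq:main_b} must grow exponentially with $\mu$.

\section{Deferred proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:poincare}]
The minimum in \eqref{eq:Lambda} is attained at $c=\int\rho w/\int\rho$, which lies in the range of $w$. A maximiser exists because $H^1(\T)$ embeds compactly in $C(\T)$. If $\int\rho w=0$, the first variation of the quotient gives $\int w'\varphi'=\Lambda(\rho)\int\rho w\varphi$ for all $\varphi\in H^1(\T)$. This proves i).

Monotonicity and homogeneity are clear, and $\Lambda(1)=1$ is the usual Poincar\'e inequality. Applying the Cauchy-Schwarz inequality on both arcs between $x$ and $x'$ gives $|w(x)-w(x')|^2\le\frac\pi2\norm{w'}^2$. So $(w-c)^2\le\frac\pi2$ for all $w$ and $c$ relevant in \eqref{eq:Lambda}, and the two bounds in ii) follow.

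The first inequality in iii) is the definition of $\Lambda$. The second is the Dirichlet Poincar\'e inequality on an interval of length $2\pi$, since $w$ vanishes somewhere.

For iv), choose $w$ with $w'=r-r_{\avg}$ and $\int\rho w=0$. Then, by iii),
$$\norm{w'}^2=-\int r'w\le\norm g\,\norm{\sqrt\rho\,w}\le\frac{\norm g\,\norm{w'}}{\sqrt{\Lambda(\rho)}}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} F. Achleitner, A. Arnold, B. Signorello, \emph{On optimal decay estimates for ODEs and PDEs with modal decomposition}, arXiv:1802.00767.

\bibitem{AESW} A. Arnold, A. Einav, B. Signorello, T. W\"ohrer, \emph{Large time convergence of the non-homogeneous Goldstein-Taylor equation}, J. Stat. Phys. 182 (2021), 41. Numbering as in arXiv:2007.11792.

\bibitem{BS} \'E. Bernard, F. Salvarani, \emph{Optimal estimate of the spectral gap for the degenerate Goldstein-Taylor model}, J. Stat. Phys. 153 (2013), 363--375.

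\bibitem{CC} C. Castro, S. Cox, \emph{Achieving arbitrarily large decay in the damped wave equation}, SIAM J. Control Optim. 39 (2001), 1748--1755.

\bibitem{CZ} S. Cox, E. Zuazua, \emph{The rate at which energy decays in a damped string}, Comm. Partial Differential Equations 19 (1994), 213--243.

\bibitem{Da} R. Datko, \emph{Extending a theorem of A. M. Liapunov to Hilbert space}, J. Math. Anal. Appl. 32 (1970), 610--616.

\bibitem{DE} H. Dietert, J. Evans, \emph{Finding the jump rate for fastest decay in the Goldstein-Taylor model}, arXiv:2103.10064.

\bibitem{GK} I. Gohberg, M. Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, American Mathematical Society, 1969.

\bibitem{Ha} A. Haraux, \emph{Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps}, Portugal. Math. 46 (1989), 245--258.

\bibitem{HS} B. Helffer, J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.

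\bibitem{PTZ} Y. Privat, E. Tr\'elat, E. Zuazua, \emph{Optimal observation of the one-dimensional wave equation}, J. Fourier Anal. Appl. 19 (2013), 514--544.

\bibitem{Ra} J. Rauch, \emph{Qualitative behavior of dissipative wave equations on bounded domains}, Arch. Rational Mech. Anal. 62 (1976), 77--85.

\bibitem{RG} M. Roschkowski, H. Gernandt, \emph{A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems}, arXiv:2612.15865.

\bibitem{Tr} M.-B. Tran, \emph{Convergence to equilibrium of some kinetic models}, J. Differential Equations 255 (2013), 405--440.

\end{thebibliography}

\end{document}
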